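\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{{\mathbb{T}^d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}

\title{Maximal $L^q$-regularity for parabolic Hamilton-Jacobi equations below the scaling exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study periodic solutions of $\partial_tu-\Delta u+H(x,Du)=f$, with $H$ convex and of growth $\gamma>1$ in the gradient. We determine all the pairs $1<q\le s<\infty$, endpoints included, for which the norms of $f^+$ in $L^q$ and of $f^-$ in $L^s$ control $u$ in $W^{2,1}_q$. In particular, if $f$ is bounded from below, maximal regularity holds for every $q>\max\{1,d/\gamma\}$, which may be far below the scaling exponent $(d+2)/\gamma'$. In that range, if $H$ does not depend on $x$, the estimate is linear in $f$ and uniform in the viscosity. The proof combines a covering by intrinsic cylinders with a compactness property of supersolutions. We deduce Sobolev bounds for Mean Field Games with local couplings.
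\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification} 35F21, 35K55, 35B65, 35Q89.}\\
{\footnotesize \textbf{Keywords}. Maximal $L^q$-regularity, viscous Hamilton-Jacobi equations, one-sided bounds, intrinsic cylinders, Mean Field Games.}

\section{Introduction}

This paper has two aims. The main one is to find exactly how much integrability of the positive and of the negative part of $f$ is needed for maximal $L^q$-regularity in the problem
\begin{equation}\label{hj}\tag{HJ}
\begin{cases}
\partial_t u-\Delta u+H(x,Du)=f(x,t)&\text{in }Q_T=\T\times(0,T),\\
u(x,0)=u_0(x)&\text{in }\T,
\end{cases}
\end{equation}
where $H$ grows like $|Du|^\gamma$, $\gamma>1$. The second is to draw some consequences for the system
\begin{equation}\label{mfg}\tag{MFG}
\begin{cases}
-\partial_t u-\Delta u+H(x,Du)=F(m)&\text{in }Q_T,\\
\partial_tm-\Delta m-\mathrm{div}(D_\xi H(x,Du)m)=0&\text{in }Q_T,\\
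m(0)=m_0,\quad u(T)=u_T&\text{in }\T.
\end{cases}
\end{equation}

{\bf Maximal regularity for \eqref{hj}.} One asks for separate $L^q$ bounds on $\partial_tu$, $D^2u$ and $|Du|^\gamma$. The stationary version of the question is due to P.-L. Lions, and was answered in \cite{CG1}. In the parabolic case, scaling singles out the exponent
\[
q_c=\frac{d+2}{\gamma'},\qquad \gamma'=\frac{\gamma}{\gamma-1}.
\]
Cirant and Goffi \cite[Theorem 1.1]{CG2} bounded $u$ in $W^{2,1}_q$ in terms of $\|f\|_{L^q}$ for $q>q_c$ if $1+\frac2{d+2}<\gamma<2$, and for $q>(d+2)(\gamma-1)/2$ if $\gamma\ge2$. For $\gamma<2$ they also reached $q=q_c$, with a constant that depends on the equi-integrability of $|f|^q$. Cirant \cite{C} then proved interior estimates for bounded solutions when $\gamma>2$ and $q>q_c$. Recently Kong and Zeng \cite{KZ} treated $\gamma>2$, $q=q_c$, in the interior, for bounded solutions and equi-integrable sources.

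These results all stop at $q_c$, and both \cite{CG2} and \cite{C} expect failure below it. Some regularity is known there if $f$ is bounded from below and $q>1+d/\gamma$. Solutions are then H\"older continuous when $\gamma>2$ \cite{CS}, and solutions of first order equations satisfy $Du\in L^{\gamma(1+\eps)}$ for a small $\eps>0$ \cite{CPT}. We show that full maximal regularity holds below $q_c$, once $f^+$ and $f^-$ are measured separately.

We assume that $H\in C(\T\times\R^d)$ is convex in the second variable, and that
\begin{gather}
C_H^{-1}|\xi|^\gamma-C_H\le H(x,\xi)\le C_H(|\xi|^\gamma+1),\label{H}\tag{$H$}\\
|H(x,\xi)-H(y,\xi)|\le\omega(|x-y|)(|\xi|^\gamma+1)\label{Hw}\tag{$H_\omega$}
\end{gather}
for a modulus of continuity $\omega$. Condition \eqref{Hw} is weaker than the H\"older condition $(H_\alpha)$ of \cite{CG2}. Set
\[
s_0=1+\frac d{\gamma'},
\]
so that $s_0=q_c$ if $\gamma=2$, and $s_0<q_c$ if $\gamma>2$. The conditions on the exponents are
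\begin{equation}\label{A}\tag{A}
q>\frac d\gamma\quad\text{or}\quad q\ge q_c,
\end{equation}
\begin{equation}\label{B}\tag{B}
\begin{cases}
s>q_c&\text{if }1<\gamma<2,\\
s\ge q_c&\text{if }\gamma=2,\\
s\ge s_0\ \text{ and }\ (d+1)s\ge q+dq_c,\ \text{ not both equalities,}&\text{if }\gamma>2.
\end{cases}
\end{equation}

\begin{thm}\label{main}
Let $d\ge1$, $\gamma>1$, $T>0$, $1<q\le s<\infty$ and $\bar s=\max\{s,q_c\}$.

\emph{(i)} Assume \eqref{H}, \eqref{Hw}, \eqref{A} and \eqref{B}. If $u\in W^{2,1}_{\bar s}(Q_T)$ is a strong solution of \eqref{hj} and
\[
\|f^+\|_{L^q(Q_T)}+\|f^-\|_{L^s(Q_T)}+\|u_0\|_{W^{2-2/\bar s,\bar s}(\T)}\le K,
\]
then
\begin{equation}\label{est}
\|u\|_{W^{2,1}_q(Q_T)}+\|Du\|_{L^{\gamma q}(Q_T)}\le C(K,q,s,d,\gamma,C_H,\omega,T).
\end{equation}
Assumption \eqref{Hw} is not needed if $\gamma<2$ and $q\ge q_c$.

\emph{(ii)} If \eqref{A} or \eqref{B} fails, there are classical solutions $u_n$ of \eqref{hj}, with $H=|\xi|^\gamma$ and $u_0=0$, such that $\|f_n^+\|_{L^q}+\|f_n^-\|_{L^s}$ is bounded and $\|\partial_tu_n\|_{L^q}\to\infty$. One can take $f_n\ge0$ if \eqref{A} fails, and $f_n\le0$ if \eqref{B} fails.
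\end{thm}

For sources bounded from below, maximal regularity therefore holds if and only if \eqref{A} does. The threshold drops from $(d+2)/2$ to $d/2$ when $\gamma=2$, and every $q>1$ is allowed when $\gamma\ge d$. If $\gamma>2$, both $q$ and $s$ may be smaller than $q_c$.

On the diagonal $q=s$, the theorem says that $\|f\|_{L^q}$ controls the solution exactly when $q>q_c$ for $\gamma<2$, and exactly when $q\ge q_c$ for $\gamma\ge2$. This contains \cite[Theorem 1.1]{CG2}, and needs no equi-integrability at the endpoint for $\gamma\ge2$. Unlike those of \cite{C}, our estimates are global, and we state them only for periodic solutions.

For sources bounded from below we also obtain a linear bound. Whether linear bounds hold for time-dependent problems was asked by Goffi \cite{G}.

\begin{thm}\label{linear}
Let $H=H(\xi)$ satisfy \eqref{H}, let $0<\nu\le1$ and $q>\max\{1,d/\gamma\}$. If $u\in C^{2,1}(\overline{Q_T})$ and $\partial_tu-\nu\Delta u+H(Du)=f$, then
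\[
\|\partial_tu\|_{L^q(Q_T)}+\nu\|D^2u\|_{L^q(Q_T)}+\|Du\|^\gamma_{L^{\gamma q}(Q_T)}\le C_1\|f\|_{L^q(Q_T)}+C_2.
\]
Here $C_1$ depends only on $d,\gamma,q,C_H$, and $C_2$ depends in addition only on $T$, $\|f^-\|_{L^\infty}$ and $\|u(0)\|_{C^2}$. If $1<q\le d/\gamma$, no such inequality holds, even for $\nu=1$, $H=|\xi|^\gamma$, $u(0)=0$ and $f\ge0$.
\end{thm}

The hypothesis $u\in W^{2,1}_{\bar s}$ in Theorem \ref{main} is qualitative. When $q<q_c$ we make no claim on arbitrary strong solutions in $W^{2,1}_q$, but the estimate does produce one.

\begin{cor}\label{exist}
Assume \eqref{H}, \eqref{Hw}, \eqref{A} and \eqref{B}, with $1<q\le s<\infty$. For all $f,u_0$ obeying the bound in Theorem \ref{main}(i), problem \eqref{hj} has a strong solution satisfying \eqref{est}.
\end{cor}

Let us describe the proof. At the level $|Du|\approx\lambda$ we use cylinders of radius $r$ and duration $r^2/(\nu+r\lambda^{\gamma-1})$. They are parabolic at small scales and follow the first order equation at large ones. We select them by the exit time argument of Acerbi and Mingione \cite{AM}; intrinsic cylinders were used for first order Hamilton-Jacobi equations in \cite{CPT}, and rescalings with vanishing viscosity in \cite{C}.

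The key step is Proposition \ref{local}. If the rescaled source is nonnegative and small \emph{in $L^1$ only}, and the gradient is bounded in $L^p$ with $p>\max\{d,\gamma\}$, then the gradient is bounded outside a set of small measure. Indeed, almost all time slices converge uniformly, and the supersolution property propagates this information. Since we need $p<\gamma q$, this gives the threshold $d/\gamma$. The negative part of $f$ is removed by adding a corrector, which for $\gamma>2$ is estimated by the adjoint method \cite{E,CG2}.

Two mechanisms make the conditions necessary. If $\gamma q\le d$, a nonnegative source can leave many narrow wells in the graph of $u$ at no cost, and these then open very quickly. A negative source supported in a thin tube creates a large gradient in a much wider cone.

\medskip
{\bf Mean Field Games.} In \eqref{mfg} the coupling usually has a sign, and the energy identity gives only low integrability of $F(m)$. Theorem \ref{main} applies to this situation. We take $H$ of class $C^1$, $u_T\in C^2(\T)$, and a bounded probability density $m_0$.

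\begin{thm}\label{thmmfg}
Assume \eqref{H}, \eqref{Hw}, and one of the following, where $r,C_F>0$:
\begin{itemize}
\item[(a)] $C_F^{-1}m^r-C_F\le F(m)\le C_F(m^r+1)$ and $q=1+1/r>d/\gamma$;
\item[(b)] $\gamma>2$, $-C_F(m^r+1)\le F(m)\le C_F$, $r<\gamma'/d$ and $q=1+d/\gamma$.
\end{itemize}
Then $\|u\|_{W^{2,1}_q}+\|Du\|_{L^{\gamma q}}$ is bounded in terms of the data, for every classical solution of \eqref{mfg}.
\end{thm}

Case (a) covers every $r>0$ when $\gamma\ge d$.

\medskip
{\bf Outline.} Section \ref{prel} collects linear estimates and constructs the correctors, apart from one endpoint case left to the Appendix. Section \ref{loc} contains the local analysis. The estimates are proved in Section \ref{max}, the counterexamples are given in Section \ref{opt}, and Section \ref{appl} deals with \eqref{mfg}.

\section{Preliminaries}\label{prel}

\subsection{Notation and linear estimates}

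Functions on $\T=\R^d/\Z^d$ are identified with periodic functions. We write $\|\cdot\|_\sigma$ for space-time $L^\sigma$ norms and $P_t$ for the heat semigroup. We denote by $\mathcal X_T$ the set of $u\in C^{2,1}(\T\times(-\infty,T])$ that vanish for $t\le0$.

We use the following classical facts (see \cite{LSU} and \cite[Section 2 and Appendix]{CG2}). If $1<\sigma<\infty$ and $v(0)=0$, then
\begin{equation}\label{CZ}
\|\partial_tv\|_\sigma+\nu\|D^2v\|_\sigma\le C(d,\sigma)\|\partial_tv-\nu\Delta v\|_\sigma,
\end{equation}
and $\nu\|Dv\|_\sigma\le C(d,\sigma)\|G\|_\sigma$ if $\partial_tv-\nu\Delta v=\mathrm{div}\,G$. The trace space of $W^{2,1}_\sigma$ is $W^{2-2/\sigma,\sigma}$. The $W^{2,1}_\sigma$ norm of $v$ controls
\begin{equation}\label{emb}
\|Dv\|_a\ \text{ if }\ \frac1a\ge\frac1\sigma-\frac1{d+2},\qquad
\|v\|_a\ \text{ if }\ \frac1a\ge\frac1\sigma-\frac2{d+2},
\end{equation}
where $a=\infty$ requires strict inequality. In particular it controls $\|Dv\|_{\gamma\sigma}$ when $\sigma\ge q_c$. The periodic problem $\partial_tv-\nu\Delta v\pm A|Dv|^\gamma=g$, $v(0)=0$, has a classical solution if $g$ is Lipschitz, because the maximum principle bounds $Dv$.

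Convexity and \eqref{H} give
\begin{equation}\label{Hlip}
|H(x,\xi)-H(x,\xi')|\le C(1+|\xi|+|\xi'|)^{\gamma-1}|\xi-\xi'|.
\end{equation}
Hence, for every $\theta>0$,
\begin{equation}\label{Hth}
|H(x,\xi)-H(x,\xi-\xi')|\le\theta(1+|\xi|^\gamma)+C_\theta|\xi'|^\gamma.
\end{equation}
If $b$ is a subgradient of $H(x,\cdot)$ at $\xi$, then
\begin{equation}\label{Leg}
b\cdot\xi-H(x,\xi)\ge c|b|^{\gamma'}-C\ge c'|\xi|^\gamma-C'.
\end{equation}
The first inequality follows from the upper bound in \eqref{H} by Legendre duality, and the second from $b\cdot\xi\ge H(x,\xi)-H(x,0)$.

\subsection{An estimate for Fokker-Planck equations}

The next lemma is a variant of estimates in \cite{MPR,CT,C}. In Lemmas \ref{FP} and \ref{corr1} the torus may have any side length, on which the constants depend.

\begin{lemma}\label{FP}
Let $\gamma>2$, $0<\nu\le1$, and let $b$ be bounded. Let $\rho$ solve $\partial_t\rho-\nu\Delta\rho+\mathrm{div}(b\rho)=0$ in $Q_T$, where $\rho(0)$ is a bounded probability density. Then
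\[
\nu^{\gamma'}\iint\rho^{1+\gamma'/d}\le C(d,\gamma,T)\Big(1+\iint|b|^{\gamma'}\rho\Big).
\]
\end{lemma}

\begin{proof}
Put $k=1+\gamma'/d$, $\sigma=kd/(d+1)\in(1,\gamma')$, $E=\iint|b|^{\gamma'}\rho$, and write $\rho=P_{\nu t}\rho(0)+\rho_1$. Since $\gamma'<2$,
\[
\iint|P_{\nu t}\rho(0)|^k\le C\int_0^T\big(1+(\nu t)^{-\gamma'/2}\big)dt\le C\nu^{-\gamma'}.
\]
The function $\rho_1(t)$ has zero mean and $L^1$ norm at most $2$. The Gagliardo-Nirenberg inequality, the linear estimate in divergence form and H\"older's inequality give
\[
\iint|\rho_1|^k\le C\iint|D\rho_1|^\sigma\le C\nu^{-\sigma}\iint|b\rho|^\sigma\le C\nu^{-\sigma}E^{\sigma/\gamma'}\Big(\iint\rho^k\Big)^{1-\sigma/\gamma'}.
\]
We conclude by Young's inequality.
\end{proof}

\subsection{Correctors for the negative part}

\begin{lemma}\label{corr1}
Let $\gamma>2$, $0<\nu\le1$, $A>0$, and let $g\ge0$ be smooth. The solution of $\partial_tz-\nu\Delta z=A|Dz|^\gamma+g$ in $Q_T$, $z(0)=0$, satisfies
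\[
0\le z\le C(A,d,\gamma,T)(G+G^{s_0}),\qquad G=\nu^{-d/s_0}\|g\|_{s_0}.
\]
\end{lemma}

\begin{proof}
The lower bound is the maximum principle. Let $b=A\gamma|Dz|^{\gamma-2}Dz$. Solve $-\partial_t\rho-\nu\Delta\rho+\mathrm{div}(b\rho)=0$ on $(0,t_0)$, with an arbitrary smooth probability density at time $t_0$, and put $E=\iint|b|^{\gamma'}\rho$. Since $s_0'=1+\gamma'/d$ and $\gamma'/s_0'=d/s_0$, duality and Lemma \ref{FP} give
\[
\int z(t_0)\rho(t_0)=\iint g\rho-c_AE\le CG(1+E)^{1/s_0'}-c_AE\le C(G+G^{s_0}).\qedhere
\]
\end{proof}

\begin{lemma}\label{corr2}
Let $\gamma\le2$, let $s>1$ satisfy \eqref{B}, and let $A>0$. Let $g$ be continuous, zero for $t\le0$, with $\|g\|_{L^s(Q_T)}\le K$. There are $z\in\mathcal X_T$ and $C=C(K,A,s,d,\gamma,T)$ such that
\[
\partial_tz-\Delta z\ge A|Dz|^\gamma+g-C,\qquad\|z\|_{W^{2,1}_s(Q_T)}\le C.
\]
\end{lemma}

\begin{proof}
Choose a smooth $g_0$, zero for $t\le0$, with $|g-g_0|\le1$. The case $\gamma=2$, $s=q_c$ is treated in the Appendix, so let $s>q_c$. Define $z_j\in\mathcal X_T$ by
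\[
\partial_tz_j-\Delta z_j=g_{j-1},\qquad g_j=A'|Dz_j|^\gamma,\qquad j\ge1.
\]
By \eqref{CZ} and \eqref{emb}, a bound on $g_{j-1}$ in $L^\sigma$ with $\sigma<d+2$ gives a bound on $g_j$ in $L^{\sigma_1}$, where $1/\sigma_1-1/q_c=\gamma(1/\sigma-1/q_c)$. So all the $g_j$ are bounded in $L^s$, and $g_n$ is bounded in $L^\infty$ for some $n=n(s,d,\gamma)$. Take $A'=n^{\gamma-1}A$ and $z=z_1+\dots+z_n$. Then
\[
\partial_tz-\Delta z=g_0+A'\sum_{j=1}^n|Dz_j|^\gamma-g_n\ge g+A|Dz|^\gamma-C.\qedhere
\]
\end{proof}

\section{Local bounds for solutions to HJ equations}\label{loc}

In this section $\cC_r=B_r\times(-r,0)\subset\R^{d+1}$, and $H=H(\xi)$ is convex and satisfies \eqref{H}.

\subsection{Lower bounds and Lipschitz bounds}

The first lemma uses a point selection as in \cite{PQS}.

\begin{lemma}\label{lower}
Let $0\le\nu\le1$, $A\ge1$, and let $V\in C^{2,1}(\overline{\cC_{1/2}})$ satisfy
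\[
\partial_tV-\nu\Delta V+A|DV|^\gamma\ge-A,\qquad\int_{-1/2}^0\|V^-(t)\|^\gamma_{L^\infty(B_{1/2})}\,dt\le A.
\]
Then $V(0,0)\ge-C(A,d,\gamma)$.
\end{lemma}

\begin{proof}
Let $\sigma(x,t)=\min\{\frac12-|x|,\frac12+t\}$, and let $(x_1,t_1)$ maximize $\sigma^{2\gamma}V^-$. Put $m=V^-(x_1,t_1)$ and $r=\sigma(x_1,t_1)/2$. It suffices to bound $mr^{2\gamma}$, and we may assume $m\ge1$, $r>0$. On $\overline B_r(x_1)\times[t_1-r,t_1]$ we have $V\ge-4^\gamma m$. For $t_2\in[t_1-r,t_1)$ and a large $C_1=C_1(A,d,\gamma)$, the function
\[
-\|V^-(t_2)\|_{L^\infty}-4^\gamma mr^{-2}|x-x_1|^2-C_1m^\gamma r^{-2\gamma}(t-t_2)
\]
is a strict subsolution in $B_r(x_1)\times(t_2,t_1]$, and lies below $V$ on the parabolic boundary. Comparing at $(x_1,t_1)$, we get $\|V^-(t_2)\|_{L^\infty}\ge m/2$ whenever $t_1-t_2\le m^{1-\gamma}r^{2\gamma}/(2C_1)$. Integration in $t_2$ gives $A\ge c\,mr^{2\gamma}$.
\end{proof}

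The second is a version of Barles' weak Bernstein method \cite{Ba}. We need a constant that is uniform as either coefficient vanishes.

\begin{lemma}\label{lip}
Let $\nu,\mu\ge0$ with $\nu+\mu=1$. If $u$ is a continuous viscosity solution of $\partial_tu-\nu\Delta u+\mu H(Du)=0$ in $\cC_2$ and $|u|\le M$, then $|Du|\le C(M,d,\gamma,C_H)$ in $\cC_1$.
\end{lemma}

\begin{proof}
The function $v=(u+M+1)^{1/2}$ solves $\partial_tv-\nu\Delta v+G(v,Dv)=0$, where
\[
G(a,\xi)=-\nu\frac{|\xi|^2}a+\mu\frac{H(2a\xi)}{2a}.
\]
Let $E(r)=\nu r^2+\mu r^\gamma$, so that $E(r)\ge r$ for $r\ge1$. For $a$ in the range of $v$, \eqref{Leg} gives $\partial_aG\ge cE(|\xi|)-C$ for a.e. $a$. By \eqref{Hlip}, $G(a,\cdot)$ is Lipschitz on $B_{2r}$ with constant $CE(r)/r$, for $r\ge1$.

Let $\phi=\frac8{27}(\frac94-|x|^2)(t+\frac32)\le1$ and $\Psi=L\phi^{-2}$ in $\cC_{3/2}$, with $L$ large. Then
\[
\Psi\ge L,\qquad|D\Psi|\le C\Psi^2/L,\qquad|\partial_t\Psi|+|\Delta\Psi|\le C\Psi^2/L,
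\]
and more precisely $|D\Psi|\le C\Psi^{3/2}L^{-1/2}$. We claim that $v(x,t)-v(y,t)\le\Psi(x,t)|x-y|$ for $(x,t)\in\cC_{3/2}$ and $|x-y|\le1/4$, which proves the lemma.

Otherwise, for small $\kappa>0$, the function $v(x,t)-v(y,t)-\Psi(x,t)|x-y|-\kappa/|t|$ has a positive supremum. Along a maximizing sequence $|t|$ stays away from zero, and so does $|x-y|$ by continuity. Thus $\Psi$ stays bounded and the supremum is attained. At the maximum, $0<|x-y|\le C/\Psi<1/4$. Put $\xi=\Psi\frac{x-y}{|x-y|}$ and $\xi'=\xi+|x-y|D\Psi$, so that $|\xi'|\le2\Psi$. We apply the theorem of sums \cite[Theorem 8.3]{CIL}, and test its matrix inequality on the vectors $(e_i,e_i)$, along which $|x-y|$ is constant. This yields
\[
|x-y|(\partial_t\Psi-\nu\Delta\Psi)+G(v(x,t),\xi')-G(v(y,t),\xi)\le0.
\]
Since $v(x,t)-v(y,t)\ge\Psi|x-y|$, division by $|x-y|$ gives
\[
\frac c2\Psi E(\Psi)\le C\frac{\Psi^2}L+C\frac{E(\Psi)}{\Psi}|D\Psi|\le\frac CL\Psi E(\Psi).
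\]
This is impossible for $L$ large.
\end{proof}

\subsection{A gradient bound outside a small set}

\begin{prop}\label{local}
Let $p>\max\{d,\gamma\}$ and $A\ge1$. There is $N=N(A,p,d,\gamma,C_H)\ge1$ such that, for every $\eps>0$, the following holds with some $\eta=\eta(\eps,A,p,d,\gamma,C_H)>0$. Let $\nu,\mu>0$ with $\nu+\mu=1$. Let $u\in C^{2,1}(\overline{\cC_4})$ and $0\le g,h\in C(\overline{\cC_4})$ satisfy
\begin{gather*}
-g-3\eta(1+|Du|^\gamma)\le\partial_tu-\nu\Delta u+\mu H(Du)\le h+3\eta(1+|Du|^\gamma),\\
\|Du\|_{L^p(\cC_4)}\le A,\qquad\iint_{\cC_4}h\le\eta,\qquad\iint_{\cC_4}g^{s_0}\le\eta\nu^d,
\end{gather*}
with $g=0$ if $\gamma\le2$. Then $|\{|Du|>N\}\cap\cC_1|\le\eps$.
\end{prop}

\begin{proof}
Take sequences $u_n,g_n,h_n,H_n,\nu_n,\mu_n$ satisfying the hypotheses with $\eta_n\to0$. It suffices to show that $|\{|Du_n|>N\}\cap\cC_1|\to0$ along a subsequence. The constants $C$ and $N$ below depend only on $A,p,d,\gamma,C_H$.

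\textbf{Step 1.} Compactness. We may assume that $\nu_n\to\nu$, $\mu_n\to\mu$ and, by \eqref{Hlip}, that $H_n\to H$ locally uniformly. The hypotheses give
\[
\partial_tu_n-\nu_n\Delta u_n+\mu_nH_n(Du_n)\to0\quad\text{in }L^1(\cC_4).
\]
Testing with a fixed $\psi\in C_c^\infty(B_4)$ of integral one, we see that $t\mapsto\int u_n\psi$ has variation at most $C$. After subtracting constants, $u_n$ is therefore bounded by $C$ in $L^p(-4,0;W^{1,p}(B_4))$. Also $\partial_tu_n$ is bounded in $L^1(-4,0;H^{-j}(B_4))$ for $j$ large. Since $p>d$, the Aubin-Lions-Simon lemma \cite[Corollary 4]{S} gives, along a subsequence,
\begin{equation}\label{conv}
u_n\to u\quad\text{in }L^p(-4,0;C(\overline B_4))\text{ and a.e.}
\end{equation}
As $p>\gamma$, we have $H_n(Du_n)-H(Du_n)\to0$ in $L^1$, and we may assume $H(Du_n)\rightharpoonup\chi$ in $L^{p/\gamma}$. By convexity,
\begin{equation}\label{limit}
\partial_tu-\nu\Delta u+\mu\chi=0\ \text{ in }\mathcal D'(\cC_4),\qquad\chi\ge H(Du).
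\end{equation}

\textbf{Step 2.} Supersolutions. We find $w_n$, with $w_n-u_n\to0$ uniformly, and $\eps_n\to0$ such that
\begin{equation}\label{super}
\partial_tw_n-\nu_n\Delta w_n+\mu_nH_n(Dw_n)\ge-\eps_n(1+|Dw_n|^\gamma).
\end{equation}
If $\gamma\le2$, take $w_n=u_n$. If $\gamma>2$, regard $B_4$ as a subset of a torus of side $10$. Choose there a smooth $\hat g_n\ge0$ with $\hat g_n\ge g_n$ in $\cC_4$ and $\iint\hat g_n^{s_0}\le2\eta_n\nu_n^d$. Given $\theta>0$, let $z_n$ be the corrector of Lemma \ref{corr1} on $[-4,0]$, with coefficient $C_\theta+1$. Then $z_n\to0$ uniformly. By \eqref{Hth}, $w_n=u_n+z_n$ satisfies \eqref{super} with $2\theta$ in place of $\eps_n$, for $n$ large. Now let $\theta=\theta_n\to0$ slowly.

Lemma \ref{lower} gives $w_n\ge-C$ in $\cC_3$. Let $\underline u(\zeta)=\liminf_{n\to\infty,\,\zeta'\to\zeta}w_n(\zeta')$. This function is lower semicontinuous, and $-C\le\underline u\le u$ a.e. By stability \cite[Section 6]{CIL}, it is a viscosity supersolution of
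\begin{equation}\label{hom}
\partial_tu-\nu\Delta u+\mu H(Du)=0\quad\text{in }\cC_3.
\end{equation}

\textbf{Step 3.} The limit is a continuous solution of \eqref{hom}. Fix $\tau,\theta\in(0,\frac12)$. Let $\varphi$ be any smooth probability density supported in the ball of $\R^{d+1}$ of radius $\delta<\tau$ about the origin, and put $U=u*\varphi$. By \eqref{limit} and Jensen's inequality, $U$ is a classical subsolution of \eqref{hom} in $\cC_{7/2}\cap\{t\le-\tau\}$. Lemma \ref{lower}, applied to $-U$, gives $U\le C$ in $\cC_3\cap\{t\le-\tau\}$.

Consider
\[
V_n=\frac{w_n-(1-\theta)U}\theta=U+\frac{w_n-U}\theta.
\]
By convexity, $H_n(Dw_n)\le\theta H_n(DV_n)+(1-\theta)H_n(DU)$. Since $U$ is a fixed smooth function, \eqref{super} gives, for $n$ large,
\[
\partial_tV_n-\nu_n\Delta V_n\ge-(C_H+1)(1+|DV_n|^\gamma).
\]
We now choose $\delta=\delta(\theta,\tau)$ small, independently of $\varphi$. By \eqref{conv} and the continuity of translations, the norm of $w_n-U$ in $L^p(-\frac72,-\tau;C(\overline B_{7/2}))$ is then at most $\theta$ for $n$ large. Lemma \ref{lower} yields $V_n\ge-C$, with $C$ independent of $\theta$ and $\varphi$. Hence
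\[
U\le\underline u+C\theta\quad\text{in }\cC_3\cap\{t<-\tau\}.
\]
Letting $\varphi$ concentrate at a point, we obtain $u(\zeta')\le\underline u(\zeta)+C\theta$ for every $\zeta$ in this set and every Lebesgue point $\zeta'$ of $u$ with $|\zeta'-\zeta|<\delta$. Taking $\zeta'=\zeta$ shows that $u=\underline u$ a.e. The same inequality and lower semicontinuity then give $\underline u(\zeta')\le\underline u(\zeta)+C\theta$ for all $\zeta'$ near $\zeta$. So $\underline u$ is continuous, and we identify it with $u$.

As a locally uniform limit of its mollifications, $u$ is also a viscosity subsolution. Since $|u|\le C$, Lemma \ref{lip} gives $|Du|\le C$ in $\cC_1$.

\textbf{Step 4.} Conclusion. Suppose $\nu>0$. For $\psi\in C_c^\infty(\cC_4)$, the functions $(\partial_t-\nu_n\Delta)(\psi u_n)$ are bounded in $L^1$. The gradients of the heat kernels with viscosity $\nu_n$ converge in $L^1(\R^d\times(0,4))$. By Duhamel's formula and the Kolmogorov-Riesz theorem, $D(\psi u_n)$ is precompact in $L^1$. Thus $Du_n\to Du$ in measure, and any $N\ge C+1$ works.

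Suppose $\nu=0$, so $\mu=1$. In $\cC_1$ the viscosity solution $u$ is Lipschitz in $x$, hence in $t$, and it solves \eqref{hom} a.e. By \eqref{limit}, $\chi=H(Du)$ there. Let $b$ be a measurable subgradient of $H$ at $Du$; then $|b|\le C$. The functions
\[
H(Du_n)-H(Du)-b\cdot(Du_n-Du)
\]
are nonnegative, and their integrals over $\cC_1$ tend to zero by weak convergence. By \eqref{H}, they exceed $1$ on $\{|Du_n|>N\}$ if $N$ is large. The claim follows.
\end{proof}

\section{Maximal $L^q$-regularity}\label{max}

We first estimate the gradient of functions $u\in\mathcal X_T$ that satisfy
\begin{equation}\label{ineq}
-g-M-\theta|Du|^\gamma\le\partial_tu-\nu\Delta u+H(x,Du)\le h+M+\theta|Du|^\gamma.
\end{equation}
Here $M\ge1$, and $g,h\ge0$ are continuous and vanish for $t\le0$. We write $Y_a=\iint_{Q_T}|Du|^a$.

\begin{prop}\label{global}
Assume \eqref{H}, and let $q>\max\{1,d/\gamma\}$. There is $\theta_0=\theta_0(d,\gamma,q,C_H)>0$ such that the following holds if $\theta\le\theta_0$ in \eqref{ineq}.

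\emph{(i)} If $H=H(\xi)$, $g=0$ and $0<\nu\le1$, then $Y_{\gamma q}\le C(\|h\|_q^q+TM^q)$, with $C=C(d,\gamma,q,C_H)$.

\emph{(ii)} Let $\nu=1$ and assume \eqref{Hw}. Suppose that $g=0$, or that $\gamma>2$ and $s\ge q$ satisfies \eqref{B}. Then $Y_{\gamma q}$ is bounded in terms of $\|h\|_q$, $\|g\|_s$, $M$, $Y_\gamma$, the exponents, $d$, $C_H$ and $\omega$.
\end{prop}

\begin{proof}
Fix $p$ with $\max\{d,\gamma\}<p<\gamma q$. Let $N$ be given by Proposition \ref{local}, for the dimensional constant $A$ that appears in Step 2. Let $\eps>0$ be chosen later, let $\eta\le1$ be the corresponding constant, and set $\theta_0=\eta$.

\textbf{Step 1.} Intrinsic cylinders. For $\lambda\ge\lambda_0\ge(M/\eta)^{1/\gamma}$ and $\zeta=(x_0,t_0)$, put
\[
\tau(r)=\frac{r^2}{\nu+r\lambda^{\gamma-1}},\qquad\cB_r(\zeta)=\{(x,t):|x-x_0|<r,\ |t-t_0|<\tau(r),\ t<T\}.
\]
We have $k\tau(r)\le\tau(kr)\le k^2\tau(r)$ for $k\ge1$. Hence these sets are doubling, and Vitali's covering lemma holds for them with the factor $5$.

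Let $E=\{|Du|>N\lambda\}\cap Q_T$ and $\zeta\in E$. The mean of $|Du|^p$ over $\cB_r(\zeta)$ is continuous in $r$ and exceeds $\lambda^p$ for small $r$. It tends to zero as $r\to\infty$, uniformly in $\zeta$. Let $r_\zeta$ be the largest radius at which it equals $\lambda^p$.

In case (i) we take $\lambda_0=(M/\eta)^{1/\gamma}$. We work on a torus whose side is an integer much larger than all the $r_\zeta$; this multiplies every term of \eqref{level} below by the same factor.

In case (ii) we fix $r_0<1/400$ such that $\omega\le\eta$ on $[0,40r_0]$. For $r\ge r_0$, periodicity bounds the mean by $C(r_0)\lambda^{\gamma-1}Y_p$. So all the $r_\zeta$ are smaller than $r_0$ if we take
\begin{equation}\label{l0}
\lambda_0=C(r_0,M,\eta)(1+Y_p)^{1/(p+1-\gamma)}.
\end{equation}

\textbf{Step 2.} Rescaling. Let $r=r_\zeta$, $\varrho=10r$, $t_1=\min\{t_0+\tau(5r),T\}$ and $\Phi(y,\sigma)=(x_0+\varrho y,t_1+\tau(\varrho)\sigma)$. Then
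\[
\cB_{5r}(\zeta)\subset\Phi(\cC_1)\subset\Phi(\cC_4)\subset\cB^*_\zeta:=\cB_{40r}(\zeta),
\]
and all these sets have measure comparable to $\varrho^d\tau(\varrho)$. Define
\begin{gather*}
\tilde u=\frac{u\circ\Phi}{\lambda\varrho},\qquad\tilde H(\xi)=\frac{H(x_0,\lambda\xi)}{\lambda^\gamma},\qquad\tilde\nu=\frac{\nu\tau(\varrho)}{\varrho^2},\qquad\mu=\frac{\tau(\varrho)\lambda^{\gamma-1}}\varrho,\\
g_\lambda=(\lambda^{-\gamma}g-\eta)^+,\qquad h_\lambda=(\lambda^{-\gamma}h-\eta)^+.
\end{gather*}
Then $\tilde\nu+\mu=1$, $\tilde H$ satisfies \eqref{H}, and
\[
\partial_t\tilde u-\tilde\nu\Delta\tilde u+\mu\tilde H(D\tilde u)=\mu\lambda^{-\gamma}\big[\partial_tu-\nu\Delta u+H(x_0,Du)\big]\circ\Phi.
\]
By \eqref{ineq} and our choices, $\tilde u$ satisfies the differential inequalities of Proposition \ref{local}, with $g_\lambda\circ\Phi$ and $h_\lambda\circ\Phi$. By the maximality of $r_\zeta$, $\|D\tilde u\|_{L^p(\cC_4)}\le A=A(d)$.

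\textbf{Step 3.} Covering. Let $E_1$ be the set of $\zeta\in E$ such that $\iint_{\cC_4}h_\lambda\circ\Phi>\eta$. Let $E_2$ be the set of those such that $\iint_{\cC_4}(g_\lambda\circ\Phi)^{s_0}>\eta\tilde\nu^d$. Let $E_0$ be the rest.

For $\zeta\in E_0$, Proposition \ref{local} and the definition of $r=r_\zeta$ give
\[
|E\cap\cB_{5r}(\zeta)|\le C\eps|\cB_r(\zeta)|\le2C\eps\lambda^{-p}\iint_{\cB_r(\zeta)\cap\{|Du|>\lambda/2\}}|Du|^p,
\]
with $C=C(d)$. For $\zeta\in E_1$ we have $|\cB^*_\zeta|\le C_\eta\iint_{\cB^*_\zeta}h_\lambda$.

The set $E_2$ is empty unless $\gamma>2$ and $\nu=1$. For $\zeta\in E_2$, put $R=\varrho\lambda^{\gamma-1}$ and $I_\zeta=\iint_{\cB^*_\zeta}g_\lambda^{s_0}$. Since $(d+2)(\gamma-1)=\gamma q_c$,
\[
\tilde\nu=\frac1{1+R},\qquad|\cB^*_\zeta|\simeq\lambda^{-\gamma q_c}\frac{R^{d+2}}{1+R},\qquad I_\zeta\ge c_\eta\frac{|\cB^*_\zeta|}{(1+R)^d}.
\]
If $R\le1$, then $|\cB_\zeta^*|\le C_\eta I_\zeta$. If $R>1$, then $R\le C_\eta\lambda^{\gamma q_c}I_\zeta$, and so $|\cB^*_\zeta|\le C_\eta\lambda^{d\gamma q_c}I_\zeta^{d+1}$.

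Apply Vitali's lemma to the $\cB_{r_\zeta}(\zeta)$ for $E_0$, and to the $\cB^*_\zeta$ for $E_1$ and for $E_2$. With $I(\lambda)=\iint g_\lambda^{s_0}$, we obtain
\begin{equation}\label{level}
|\{|Du|>N\lambda\}|\le C\eps\lambda^{-p}\iint_{\{|Du|>\lambda/2\}}|Du|^p+C_\eta\Big(\iint h_\lambda+I(\lambda)+\lambda^{d\gamma q_c}I(\lambda)^{d+1}\Big).
\end{equation}

\textbf{Step 4.} Integration. Multiply \eqref{level} by $\lambda^{\gamma q-1}$ and integrate over $(\lambda_0,\infty)$. Since $p<\gamma q$ and $q>1$, Fubini's theorem gives
\[
\iint_{\{|Du|>2N\lambda_0\}}|Du|^{\gamma q}\le CN^{\gamma q}\eps\,Y_{\gamma q}+C_\eta(\|h\|_q^q+J),
\]
where $C$ does not depend on $\eps$, and
\[
J=\int_1^\infty\big(\lambda^{\gamma q}I(\lambda)+\lambda^{\gamma(q+dq_c)}I(\lambda)^{d+1}\big)\frac{d\lambda}\lambda.
\]
We fix $\eps$ so that $CN^{\gamma q}\eps=1/2$. As $Y_{\gamma q}$ is finite,
\begin{equation}\label{absorb}
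Y_{\gamma q}\le C(\|h\|_q^q+J)+2\iint_{\{|Du|\le2N\lambda_0\}}|Du|^{\gamma q}.
\end{equation}
This proves (i).

For (ii) we first bound $J$, when $g\ne0$. As $s\ge s_0$, we have $\lambda^{\gamma s}I(\lambda)\le C\|g\|_s^s$. If $s>s_0$, then also $\int_0^\infty\lambda^{\gamma s}I(\lambda)\frac{d\lambda}\lambda=C\|g\|_s^s$, and we use $q\le s$ and $q+dq_c\le(d+1)s$. If $s=s_0$, both of these inequalities are strict by \eqref{B}, and the pointwise bound suffices. In either case
\[
J\le C\big(\|g\|_s^s+\|g\|_s^{(d+1)s}\big).
\]
By \eqref{l0}, the last term of \eqref{absorb} is at most
\[
C\lambda_0^{\gamma q-p}Y_p\le C(1+Y_p)^{\frac{\gamma q+1-\gamma}{p+1-\gamma}}.
\]
H\"older's inequality gives $Y_p\le Y_\gamma^{1-\kappa}Y_{\gamma q}^\kappa$ with $\kappa=\frac{p-\gamma}{\gamma q-\gamma}$. The resulting power of $Y_{\gamma q}$ is
\[
\frac{p-\gamma}{p-\gamma+1}\cdot\frac{\gamma q-\gamma+1}{\gamma q-\gamma}<1,
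\]
so this term can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Extend $u$ to $t<0$ as $\psi(t)P_{-t}u_0$, where $\psi$ is smooth, $\psi(0)=1$, and $\psi=0$ for $t\le-1/2$. The added piece has $W^{2,1}_{\bar s}$ norm at most $CK$. By \eqref{emb}, its source is bounded in $L^{\bar s}$, and the map $u\mapsto\partial_tu-\Delta u+H(x,Du)$ is continuous from $W^{2,1}_{\bar s}$ to $L^{\bar s}$. After mollifying with kernels that use past values, and shifting time, we may thus assume that $u\in\mathcal X_T$. Then \eqref{ineq} holds with $\nu=1$, $\theta=0$, $M=C_H+1$, and
\[
g=(f+M)^-,\qquad h=(f-M)^+,\qquad\|g\|_s+\|h\|_q\le C.
\]
By \eqref{CZ}, it suffices to bound $\|Du\|_{\gamma q}$.

Let $A\ge2^{\gamma-1}C_H$. If $\gamma>2$, let $z$ be given by Lemma \ref{corr1} for a smooth majorant of $g$ bounded in $L^{s_0}$. If $\gamma\le2$, let $z$ be given by Lemma \ref{corr2}. Then $w=u+z$ satisfies $\partial_tw-\Delta w+A|Dw|^\gamma\ge-C$, and the maximum principle gives
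\begin{equation}\label{below}
u\ge-z-C.
\end{equation}
In both cases $\int_\T z(T)\le C$. Integrating the equation over $Q_T$, we get $\|Du\|_\gamma\le C$.

\smallskip
{\it The case $\gamma>2$.} Here $q_c>d/\gamma$, so $q>d/\gamma$, and Proposition \ref{global}(ii) applies to $u$.

\smallskip
{\it The case $\gamma\le2$, $q>d/\gamma$.} Take also $A\ge C_{\theta_0}$, with the constant of \eqref{Hth}. Then $w$ satisfies \eqref{ineq} with $\theta=\theta_0$, a larger $M$, $g=0$, and $h$ replaced by $h+|\partial_tz-\Delta z|+A|Dz|^\gamma$. Since $s\ge\max\{q,q_c\}$, this function is bounded in $L^q$, and $Dz$ is bounded in $L^{\gamma q}$. Proposition \ref{global}(ii) bounds $Dw$, and hence $Du$, in $L^{\gamma q}$.

\smallskip
{\it The case $\gamma<2$, $q\ge q_c$.} Here we interpolate as in \cite{CG2}, but with a space-time norm. Let $a=\gamma q/(2-\gamma)$. The condition $q\ge q_c$ is equivalent to $1/a\ge1/q-2/(d+2)$. From above, $u$ is bounded by the solution of the heat equation with source $h+M+C_H$. Together with \eqref{below} and \eqref{emb}, this gives $\|u\|_a\le C$. Since $\frac2{\gamma q}=\frac1a+\frac1q$, the Gagliardo-Nirenberg inequality \cite{N} and H\"older's inequality in time yield
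\[
\|Du\|_{\gamma q}^2\le C\|u\|_a\|u\|_{W^{2,1}_q}\le C(1+\|Du\|^\gamma_{\gamma q}).
\]
As $\gamma<2$, the bound follows, and \eqref{Hw} has not been used. These three cases cover \eqref{A}.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{linear}]
Extend $u$ to $t<0$ as $\psi(t)u(0)$, with $\psi$ as above. The source of the added piece is bounded independently of $\nu$. Mollify in time and shift, to obtain a function in $\mathcal X_{T+1}$. Its source is the mollification of the extended source, up to a uniformly small error. So \eqref{ineq} holds with $g=0$, $\theta=0$, $\|h\|_q\le\|f\|_q+C$, and $M$ depending only on $\gamma$, $d$, $C_H$, $\|f^-\|_\infty$ and $\|u(0)\|_{C^2}$. Apply Proposition \ref{global}(i) and \eqref{CZ}, and remove the mollification.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exist}]
Let first $f$ be bounded and $u_0$ smooth, and fix $\sigma>\max\{d+2,\bar s\}$. By Schaefer's theorem in $C([0,T];C^1(\T))$, a solution in $W^{2,1}_\sigma$ exists if we can bound the solutions of
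\[
\partial_tu-\Delta u+\vartheta H(x,Du)=\vartheta f,\qquad u(0)=\vartheta u_0,\qquad0<\vartheta\le1.
\]
With $\kappa=\vartheta^{1/(\gamma-1)}$, the function $\kappa u$ solves \eqref{hj} with source $\kappa^\gamma f$ and Hamiltonian $\kappa^\gamma H(x,\xi/\kappa)$, which satisfies \eqref{H} and \eqref{Hw}. Theorem \ref{main} with both exponents equal to $\sigma$ gives $|\kappa Du|\le C$. Hence $|\vartheta H(x,Du)|\le C(1+|Du|)$, and linear theory bounds $u$.

In general, truncate $f$ and mollify $u_0$. The solutions $u_n$ satisfy \eqref{est}. A subsequence converges weakly in $W^{2,1}_q$, and the gradients converge a.e. Since they are bounded in $L^{\gamma q}$ with $q>1$, $H(x,Du_n)$ converges in $L^1$. The limit is the required solution.
\end{proof}

\section{Optimality of the exponents}\label{opt}

Here $H=|\xi|^\gamma$. We prove Theorem \ref{main}(ii) and the last assertion of Theorem \ref{linear}. We repeatedly use the inequality
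\begin{equation}\label{drop}
\int_{t_1}^{t_2}|\partial_tu(x,t)|^q\,dt\ge|u(x,t_2)-u(x,t_1)|^q(t_2-t_1)^{1-q}.
\end{equation}
The following lemma describes how a narrow well opens.

\begin{lemma}\label{spread}
Let $u$ be periodic and satisfy $\partial_tu-\nu\Delta u+|Du|^\gamma\le0$ classically for $t\ge t_1$. Suppose that $u(t_1)\le b+\delta$ everywhere and $u(t_1)\le b$ in $B_r(y)$. Put $t_0=r^\gamma\delta^{1-\gamma}$. Then, with $C=C(d,\gamma)$,
\[
u(x,t_1+t)\le b+C\frac{|x-y|^{\gamma'}}{t^{\gamma'-1}}+C\nu^{\gamma'/2}\Big((t_0+t)^{1-\gamma'/2}+\int_{t_0}^{t_0+t}\sigma^{-\gamma'/2}d\sigma\Big).
\]
\end{lemma}

\begin{proof}
Let $\varrho=(|x|^2+\nu t)^{1/2}$ and $W=c_0t^{1-\gamma'}\varrho^{\gamma'}$. Using $\nu t\le\varrho^2$, one computes
\[
\partial_tW-\nu\Delta W+|DW|^\gamma\ge t^{-\gamma'}\varrho^{\gamma'}\big[(c_0\gamma')^\gamma(|x|/\varrho)^\gamma-Cc_0\big].
\]
For a large $c_0\ge1$, the right-hand side is nonnegative when $|x|^2\ge\nu t$. Elsewhere it is at least $-C_0(\nu/t)^{\gamma'/2}$. Moreover $W(x,t_0)\ge\delta$ for $|x|\ge r$. Hence
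\[
b+W(x-y,t_0+t)+C_0\int_{t_0}^{t_0+t}(\nu/\sigma)^{\gamma'/2}d\sigma
\]
is a supersolution, coercive in $x$, which lies above $u(t_1)$ at $t=0$. The maximum principle concludes the proof.
\end{proof}

\subsection{Nonnegative sources}

Let $1<q\le d/\gamma$, so that $d\ge2$. Fix $\phi\in C^\infty_c(B_1)$ with $0\le\phi\le1$ and $\phi=1$ in $B_{1/2}$. Points have zero $W^{1,d}$-capacity. So there are $\phi_n\in C_c^\infty(B_1)$ and $r_n>0$ such that
\[
0\le\phi_n\le1,\qquad\|\phi_n-\phi\|_{W^{1,d}}\le1/n,\qquad\phi_n=0\ \text{ in }B_{r_n}(y)\text{ for all }y\in n^{-1}\Z^d.
\]
For small $\nu$ and real $k\ge4$, solve on $\R^d/k\Z^d$
\[
\partial_tv-\nu\Delta v+|Dv|^\gamma=G:=\psi(t)\big(\phi_n+t^\gamma|D\phi_n|^\gamma\big),\qquad v(0)=0.
\]
Here $\psi$ is smooth, $0\le\psi\le1$, $\psi=1$ on $[0,1]$, and $\psi=0$ for $t\ge t_1:=1+\nu$. We have $G\ge0$, and $\|G\|_q\le C$ because $\gamma q\le d$.

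The function $t\phi_n$ solves this equation up to an error bounded by $C_n\nu$ on $[0,1]$, and by $C_n$ on $[1,t_1]$. By comparison, $|v(t_1)-\phi_n|\le C_n\nu$, uniformly in $k$. Thus $v(t_1)\ge3/4$ on half of $B_{1/2}$, for $n$ large and $\nu$ small.

For $x\in B_{1/2}$, apply Lemma \ref{spread} with $b=C_n\nu$, $\delta=1$, $r=r_n$, and $y$ a nearest point of $n^{-1}\Z^d$. For a large $C_1=C_1(d,\gamma)$ and all $\nu\le\nu_n$, it gives $v(x,t_1+C_1n^{-\gamma})\le1/4$. By \eqref{drop}, for $n$ large,
\[
\int_0^3\!\!\int|\partial_tv|^q\ge c\,n^{\gamma(q-1)}.
\]
Now set $u(x,t)=(k^{2-\gamma}/\nu)^{1/(\gamma-1)}v(kx,k^2t/\nu)$. This function solves \eqref{hj} on $\T$ with $u_0=0$ and $f=(k/\nu)^{\gamma'}G(kx,k^2t/\nu)\ge0$. If $\nu$ is so small that $3\nu/k^2\le T$, then
\[
\|f\|_q^q\le C\Theta,\qquad\|\partial_tu\|_q^q\ge c\,n^{\gamma(q-1)}\Theta,\qquad\Theta=\nu^{1-\gamma'q}k^{\gamma'(q-q_c)}.
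\]
With $k=4$ and $\nu$ small we have $\Theta\ge1$, and letting $n\to\infty$ disproves the linear estimate. If \eqref{A} fails, then also $q<q_c$. In that case, for $\nu$ small, we can choose $k\ge4$ with $\Theta=1$. This proves Theorem \ref{main}(ii) when \eqref{A} fails.

\subsection{Nonpositive sources}

Let $\lambda$ be large, let $R\ge64d$, and put $\ell=4d\lambda^{1-\gamma}$ and $\tau=R\lambda^{2-2\gamma}$. In all the cases below, $\tau\to0$ as $\lambda\to\infty$. The function
\[
\bar u=\lambda(|x|^2+\ell^2)^{1/2}-\lambda^\gamma t/4
\]
satisfies $\Delta\bar u\le\lambda^\gamma/4$. Also $|D\bar u|^\gamma\ge\lambda^\gamma/2$ for $|x|\ge c_1\ell$, with $c_1=c_1(\gamma)$. So it is a supersolution for the source $-\lambda^\gamma\mathbf 1_{B_{c_1\ell}}$.

Choose a smooth $f$ on $\overline{Q_T}$ with $-\lambda^\gamma\le f\le0$, equal to $-\lambda^\gamma$ on $B_{c_1\ell}\times[0,\tau]$ and supported in $B_{2c_1\ell}\times[0,2\tau]$. Then
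\begin{equation}\label{cost}
\|f\|_s^s\le CR\lambda^{\gamma(s-q_c)}.
\end{equation}
The solution with $u_0=0$ satisfies $u\le0$, and $u\le\bar u$ for $t\le\tau$. Therefore
\begin{equation}\label{well}
u(\tau)\le-\delta\ \text{ in }B_r,\qquad\delta=R\lambda^{2-\gamma}/8,\qquad r=R\lambda^{1-\gamma}/16.
\end{equation}
Lemma \ref{spread} applies with $\nu=1$, $t_1=\tau$, $b=-\delta$, $y=0$ and $t_0=c\tau$. Condition \eqref{B} can fail in four ways. In each of them our choice of $R$ keeps \eqref{cost} bounded; note that $\gamma(q_c-s_0)=\gamma-2$.

\smallskip
{\it The case $\gamma<2$, $s\le q_c$.} Since $\gamma'>2$, the lemma gives
\[
u(T)\le-\lambda^{2-\gamma}\big(R/8-CR^{1-\gamma'/2}\big)+C.
\]
For a fixed large $R$, $u(T)\to-\infty$ uniformly. By \eqref{drop}, $\|\partial_tu\|_q\to\infty$.

\smallskip
{\it The case $\gamma\ge2$, $s<s_0$.} Take $R=\lambda^{\gamma-2+\kappa}$ with $0<\kappa<\min\{1,\gamma(s_0-s)\}$. The lemma gives $u(T)\le-\lambda^\kappa/8+C\log\lambda$, and we conclude as before.

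\smallskip
{\it The case $\gamma>2$, $s\ge s_0$, $(d+1)s<q+dq_c$.} Then $s<q_c$, and we take $R=\lambda^{\gamma(q_c-s)}\le\lambda^{\gamma-2}$. Thus $R\to\infty$ and $r\to0$. By \eqref{well} and \eqref{drop},
\[
\|\partial_tu\|_q^q\ge c\,r^d\delta^q\tau^{1-q}=c'R^{d+1}\lambda^{\gamma(q-q_c)}=c'\lambda^{\gamma(q+dq_c-(d+1)s)}\to\infty.
\]

{\it The case $\gamma>2$, $s=s_0$, $(d+1)s=q+dq_c$.} Then $q=1+d/\gamma$. Take $R=\lambda^{\gamma-2}$, so that $\delta=1/8$ and $\tau=\lambda^{-\gamma}$. Since $\gamma'<2$, the lemma provides $C_1,r_*>0$, independent of $\lambda$, such that
\[
u(x,\tau+C_1|x|^\gamma)\le-1/16\qquad\text{for }1/\lambda\le|x|\le r_*.
\]
For these $x$, \eqref{drop} gives $\int_0^T|\partial_tu(x,t)|^qdt\ge c|x|^{-\gamma(q-1)}=c|x|^{-d}$. Hence $\|\partial_tu\|_q^q\ge c\log(\lambda r_*)\to\infty$.

\smallskip
The proofs of Theorems \ref{main} and \ref{linear} are complete. \qed

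\section{Applications to Mean Field Games}\label{appl}

\begin{proof}[Proof of Theorem \ref{thmmfg}]
Put $b=D_\xi H(x,Du)$. Testing each equation of \eqref{mfg} with the other unknown and using \eqref{Leg}, we get
\begin{equation}\label{energy}
c\iint|b|^{\gamma'}m+\iint F(m)m\le C+\int_\T u(0)m_0.
\end{equation}

In case (a), $u\ge-C$ by comparison, and integration of the first equation gives $\int u(0)\le C+\iint F(m)$. Since $m_0$ is bounded, \eqref{energy} yields $\iint m^{r+1}\le C(1+\iint m^r)$. So $F(m)$ is bounded in $L^{1+1/r}$, and it is bounded from below. Theorem \ref{main} applies, after reversing time, with any large $s$.

In case (b), $u\le C$ by comparison. Lemma \ref{FP} and \eqref{energy} give $\iint m^{1+\gamma'/d}\le C(1+\iint m^{1+r})$, so $m$ is bounded in $L^{1+\gamma'/d}$. Hence $F(m)$ is bounded in $L^s$ with $s=(1+\gamma'/d)/r>s_0$. Since $q+dq_c=(d+1)s_0$ and $q<s_0$, the pair $(q,s)$ satisfies \eqref{A} and \eqref{B}.
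\end{proof}

\appendix
\section{The quadratic endpoint}

We prove Lemma \ref{corr2} for $\gamma=2$ and $s=q_c=(d+2)/2$. Put $p=d+2$. The trace space $W^{2-2/s,s}=W^{d/s,s}$ embeds into $W^{d/p,p}$. We use the Trudinger-type embedding of Peetre \cite{P}: there are $c,C>0$ such that
\[
\frac1{|B|}\int_B\exp\Big(c\,\frac{|\phi-\phi_B|^{p'}}{[\phi]^{p'}_{W^{d/p,p}(B)}}\Big)\le C
\]
for every ball $B$, where $\phi_B$ is the mean of $\phi$. The constants do not depend on $B$, by scale invariance.

\begin{lemma}\label{hc}
If $\phi$ is continuous and $\|\phi\|_{W^{d/p,p}(\T)}\le K$, then $Z=\log P_te^\phi$ satisfies $\|DZ\|_{L^p(Q_T)}\le C(K,d)$.
\end{lemma}

\begin{proof}
Since $p'>1$, the embedding bounds the mean of $e^{2|\phi-\phi_B|}$ by $C(K)$ on all balls; for large balls one uses periodicity. In particular, the means of $\phi$ on $B_{\sqrt t}(x)$ and $B_{j\sqrt t}(x)$ differ by at most $C(K)(1+\log j)$. Fix $(x,t)$ and let $a=P_t\phi(x)$. Summing over annuli against the Gaussian kernel $\Gamma_t$, we get $P_te^{2|\phi-a|}(x)\le C(K)$.

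By Jensen's inequality, $P_te^{\phi-a}(x)\ge1$. Using $|e^\sigma-1|\le|\sigma|e^{|\sigma|}$ and H\"older's inequality, we find
\[
|DZ(x,t)|\le\int_{\R^d}|D\Gamma_t(y)|\,|e^{\phi(x+y)-a}-1|\,dy\le\frac{C(K)}{\sqrt t}\Big(\int_{\R^d}\Gamma_t(y)|\phi(x+y)-\phi(x)|^p\,dy\Big)^{1/p}.
\]
Raise this to the power $p$ and integrate. Since $\int_0^\infty t^{-p/2}\Gamma_t(y)\,dt=C|y|^{-2d}$, the result is at most $C(K)\|\phi\|^p_{W^{d/p,p}}$.
\end{proof}

\begin{proof}[End of the proof of Lemma \ref{corr2}]
Multiplying $z$ and $g$ by $A$, we may assume $A=1$. Split $[0,T]$ into at most $C(K,\eta,T)$ intervals $[t_j,t_{j+1}]$ on which $\|g_0\|_s\le\eta$. Starting from $z(0)=0$, define $z=z_1+z_2$ on $[t_j,t_{j+1}]$ by
\[
z_1=\tfrac12\log P_{t-t_j}e^{2z(t_j)},\qquad\partial_tz_2-\Delta z_2=2|Dz_2|^2+g_0,\quad z_2(t_j)=0.
\]
Since $\partial_tz_1-\Delta z_1=2|Dz_1|^2$, we have $\partial_tz-\Delta z\ge|Dz|^2+g_0$.

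By \eqref{CZ} and \eqref{emb}, the continuous function $X(t)=\|Dz_2\|_{L^p(\T\times(t_j,t))}$ satisfies $X\le C(X^2+\eta)$ and $X(t_j)=0$. For $\eta=\eta(d,T)$ small, it follows that $X\le2C\eta$. Lemma \ref{hc} bounds $Dz_1$ in $L^p$ in terms of the trace norm of $z(t_j)$. So a bound on $z$ in $W^{2,1}_s(Q_{t_j})$ gives a bound in $W^{2,1}_s(Q_{t_{j+1}})$. After finitely many steps, $\|z\|_{W^{2,1}_s(Q_T)}\le C$.

Finally, extend $z$ by zero to $t<0$, and mollify in time using past values, to obtain a function in $\mathcal X_T$. By Jensen's inequality, the differential inequality is preserved up to a small additive constant.
\end{proof}

\end{document}
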